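\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bn}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\veps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\title{Mode separation for unstable resonators with convex mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integral operator of a hard-edged unstable laser resonator with magnification $M>1$ and a planar convex mirror, as the Fresnel number $\tau$ tends to infinity. If the edge is piecewise analytic and contains no circular arc centred on the axis, we prove that the leading eigenvalue tends to the value $M^{-1}$ of geometrical optics and separates from the others. We then compute the gap. The second eigenvalue tends in modulus to $M^{-1-1/m}$, where $m$ is the largest order of contact between the edge and a circle centred on the axis. This holds for polygons and all $M$, and for analytic edges and all $M$ outside a discrete set. Finally, at most $\tau^{2\nu/(1+2\nu)+o(1)}$ eigenvalues exceed $M^{-1-\nu}$ in modulus, and the disc attains this bound.
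\end{abstract}

\section{Introduction}

\subsection{Geometrical optics and edge diffraction}

The modes of an unstable laser resonator are the eigenfunctions of a very non-normal operator, whose spectrum is sensitive to weak diffraction effects. Let $\Omega\subset\R^2$ be the shape of the feedback mirror, with the optical axis at the origin, and let $M>1$ be the magnification. In the paraxial approximation, a round trip is the operator on $L^2(\Omega)$
\begin{equation}\label{eq:K}
Ku(x)=\frac{t}{i\pi M}\int_\Omega e^{it|y-x/M|^2}u(y)\,dy,\qquad t=\frac{\tau}{1-M^{-2}},
\end{equation}
where $\tau/2\pi$ is the equivalent Fresnel number, see \cite[Chapter 22]{Lasers}. We list its eigenvalues $\gamma_1,\gamma_2,\dots$ by decreasing modulus, with algebraic multiplicity, completing the list with zeros if it is finite. A mode loses the fraction $1-|\gamma_i|^2$ of its power at each round trip.

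As $\tau\to\infty$, $Ku(x)$ tends formally to $M^{-1}u(x/M)$. Testing on monomials, one expects the eigenvalues $M^{-1},M^{-2},M^{-2},M^{-3},\dots$, whatever the shape of the mirror. The first of them is the geometrical value of Siegman \cite{Sie65}. Computations give a different picture. For a circular mirror, the largest eigenvalues keep exchanging their ranks as $\tau$ grows \cite{SM,BA}, whereas for a strip one mode eventually detaches from the others \cite{SS,Hor}.

We say that there is \emph{mode separation} if $\limsup_{\tau\to\infty}|\gamma_2/\gamma_1|<1$. The problem is to decide, for a mirror of general shape, whether the geometrical loss is correct, whether there is mode separation, and how large the gap is.

\subsection{Mode separation for convex mirrors}

The set $\Omega$ and the number $M>1$ are fixed, and $\tau\to\infty$. We use the following assumptions.
\begin{enumerate}
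\item[(A1)] $\Omega$ is bounded, open and convex, $0\in\Omega$, and $\partial\Omega$ is a finite union of compact regular real-analytic arcs.
\item[(A2)] None of these arcs lies on a circle centred at $0$.
\item[(A3)] $\partial\Omega$ is either a closed regular analytic curve or a polygon.
\end{enumerate}

\begin{theorem}\label{th:sep}
Under (A1) and (A2), there is $c>0$ such that, for all large $\tau$,
$$
|\gamma_1-M^{-1}|\le\tau^{-c}\qquad\text{and}\qquad|\gamma_2|\le M^{-1-c}.
$$
\end{theorem}

This covers convex polygons, non-circular ellipses, stadiums, and discs whose centre is off the axis, however slightly.

\subsection{The size of the gap}

Parametrize the arcs of $\partial\Omega$ by arc length, $s\mapsto p(s)$, and set $f(s)=|p(s)|^2/2$. At a critical point $s_0$ of $f$, the edge is tangent to a circle centred at $0$. The order of contact is the order of vanishing of $f-f(s_0)$ at $s_0$. Under (A1) and (A2), we denote by $m\ge2$ the largest such order. We have $m=2$ for polygons, centred ellipses and off-axis discs. Every $m\ge 2$ occurs, for instance for the polar curve $|x|=1+\veps\sin^m\theta$ with $\veps>0$ small.

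For curved edges we have to exclude some magnifications. For $0\le q<1$, let
\begin{equation}\label{eq:psi}
\psi_q(s,s')=f(s)+f(s')-q\,p(s)\cdot p(s').
\end{equation}
When $\partial\Omega$ is an analytic curve, we call $q\in(0,1)$ \emph{singular} if
\begin{enumerate}
\item[(a)] $\partial_s\psi_q$, $\partial_s^2\psi_q$ and $\partial_s\partial_{s'}\psi_q$ have a common zero, or
\item[(b)] $\psi_q$ has infinitely many critical points.
\end{enumerate}
We call $M$ \emph{exceptional} if $M^{-k}$ is singular for some integer $k\ge1$. For a polygon, no $M$ is exceptional by convention.

\begin{lemma}\label{le:exc}
Under (A1) and (A2), an analytic curve $\partial\Omega$ has finitely many singular values $q$. Hence the exceptional magnifications form a bounded set which can accumulate only at $1$.
\end{lemma}

Our main result is the following.

\begin{theorem}\label{th:gap}
Assume (A1)--(A3) and that $M$ is not exceptional. Then, for every fixed $i\ge2$,
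$$
\lim_{\tau\to\infty}|\gamma_i|=M^{-1-1/m}.
$$
\end{theorem}

For these mirrors, geometrical optics is thus right about the first eigenvalue and wrong about all the others. For example, $|\gamma_2/\gamma_1|\to M^{-1/2}$ for every convex polygon and every $M>1$.

\subsection{The number of eigenvalues}

For $\nu>0$, let $\cN(\nu)$ be the number of indices $i$ such that $|\gamma_i|\ge M^{-1-\nu}$.

\begin{theorem}\label{th:count}
Under (A1), for every $\nu>0$,
$$
\limsup_{\tau\to\infty}\frac{\log\cN(\nu)}{\log\tau}\le\frac{2\nu}{1+2\nu}.
$$
If $\Omega$ is a disc centred at $0$, the limit exists and equals $2\nu/(1+2\nu)$.
\end{theorem}

For analytic edges we obtain a complete classification, valid for every $M>1$.

\begin{corollary}\label{cor}
Assume (A1) and that $\partial\Omega$ is a closed analytic curve. Then $|\gamma_1|\to M^{-1}$, and there is mode separation if and only if $\Omega$ is not a disc centred at $0$.
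\end{corollary}

\subsection{Discussion and related results}

Mode separation for strips was observed numerically by Sanderson and Streifer \cite{SS}. It was explained by Horwitz \cite{Hor}, who expanded the modes formally in waves diffracted by the edges; see also Southwell \cite{Sou} and Berry, Storm and van Saarloos \cite{BSS}. Rectangles reduce to strips. The persistence of crossings for the centred disc was found numerically by Siegman and Miller \cite{SM}, and analysed with Horwitz's method by Butts and Avizonis \cite{BA}. All these works rest on a separation of variables.

The physical explanation of the crossings is that the edge scatters a small wave which converges back to the axis, and that this wave is weaker for a non-circular edge; see Anan'ev \cite{Ana}. Modes of polygonal mirrors were computed by McDonald, Karman, New and Woerdman \cite{MKNW}, and their fractal structure was studied asymptotically by Berry \cite{Ber}. On the rigorous side, Landau \cite{Lan76,Lan77} stressed how hard the eigenvalues of laser operators are to reach, and studied approximate eigenvalues in their place. We know of no earlier proof of the convergence of $\gamma_1$, or of mode separation, for a non-separable mirror. The two exponents in Theorems \ref{th:gap} and \ref{th:count} also seem to be new, apart from the case of the rectangle in \cite{Hor}.

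The operator $K$ is an open quantum map, with semiclassical parameter $1/\tau$, whose trapped set is one hyperbolic fixed point. For smooth openings, the fractal Weyl bound of Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ} allows only $\tau^{o(1)}$ eigenvalues above a fixed threshold when the trapped set has dimension zero. Theorem \ref{th:count} shows that such a bound fails for a sharp opening.

Our starting point, Proposition \ref{prop:det}, is an exact two-dimensional form of the edge wave expansion of \cite{Hor,Sou}. It writes the Fredholm determinant of $K$ as the determinant of geometrical optics times a perturbation determinant carried by the edge. Combining such a factorization with Rouch\'e's theorem, as we do in Section \ref{sec:sep}, is the technique used for outliers of non-Hermitian random matrices in \cite{Tao,BC}. Here the perturbation is neither small nor of bounded rank, and the main work is a sharp estimate for long products of oscillatory kernels on the edge. We do not treat non-convex mirrors, and for exceptional $M$ we prove that there is a gap without computing it.

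Section \ref{sec:prel} contains the determinant identity. Sections \ref{sec:sep}, \ref{sec:gap} and \ref{sec:count} prove Theorems \ref{th:sep}, \ref{th:gap} and \ref{th:count} in turn. Lemma \ref{le:exc} is proved in Section \ref{sec:gap} and Corollary \ref{cor} in Section \ref{sec:count}.

\section{Preliminaries on oscillatory integrals and a determinant identity}\label{sec:prel}

Throughout, $\tau$ is large and $N$ is the integer such that $M^N\le\tau<M^{N+1}$. Thus $M^k\asymp\tau^{k/N}$ for $0\le k\le N$. The positive constants $c,C$ never depend on $\tau$ or on the indices $k$. A quantity is \emph{negligible} if it is $O(\tau^{-j})$ for all $j$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. A dot denotes $d/ds$, and $x\cdot y$ is bilinear on $\C^2$.

\subsection{Useful estimates}

We recall two results from \cite[Chapters VIII and IX]{Ste}. The first is van der Corput's lemma. Let $j\ge2$, let the real phase $\phi$ stay in a bounded subset of $C^{j+1}$ on a compact interval, and assume that $|\dot\phi|+\dots+|\phi^{(j)}|\ge c$. Then, for $w>0$,
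\begin{equation}\label{eq:vdc}
\Big|\int e^{iw\phi}g\,ds\Big|\le Cw^{-1/j}\|g\|_{C^1}.
\end{equation}
The second is H\"ormander's estimate. If $\phi(s,s')$ and $g(s,s')$ stay in bounded subsets of $C^\infty$, and $g$ is supported in a fixed rectangle on which $|\partial_s\partial_{s'}\phi|\ge c$, then the kernel $e^{iw\phi}g$ has operator norm at most $Cw^{-1/2}$ on $L^2$.

We also need standard facts on bounded subanalytic sets \cite{vdDM}. Such a set has finitely many connected components, each connected by piecewise $C^1$ paths, and the number of components is bounded in a subanalytic family. Dimension is additive in families and preserved by injective subanalytic maps. A subanalytic function of $\veps>0$ which tends to $0$ with $\veps$ is $O(\veps^c)$.

Finally, let $\det_2$ be the regularized determinant \cite{Sim}. If $T$ is Hilbert--Schmidt and $F$ has finite rank $d$, then
\begin{equation}\label{eq:had}
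\big|e^{\tr F}\det\nolimits_2(1+T+F)\big|\le(1+\|T\|+\|F\|)^{d}\,e^{d+\|T\|_2^2}.
\end{equation}
By continuity it suffices to check this for matrices, where the left side is $|e^{-\tr T}\det(1+T+F)|$. Use an orthonormal basis $(e_i)$ whose first $d$ vectors span the range of $F$. For $i>d$, the $i$-th row of $1+T+F$ has norm at most $\exp(\Re T_{ii}+\|T^*e_i\|^2/2)$. Hadamard's inequality and the bound $\sum_{i\le d}|T_{ii}|\le(d+\|T\|_2^2)/2$ give \eqref{eq:had}.

\subsection{The edge kernels}

Assume (A1). For $k\in\{1,2,\dots,\infty\}$, set $q=M^{-k}$ and
$$
a_k=\frac{1+q^2}{1-q^2},\qquad b_k=\frac{2q}{1-q^2},\qquad
\Phi_k(x,y)=\frac{a_k}2(x\cdot x+y\cdot y)-b_k\,x\cdot y.
$$
Note that $a_k-b_k\ge(M-1)/(M+1)$. In particular $\Phi_k(x,y)\ge c(|x|^2+|y|^2)$ for real $x,y$.

We parametrize the pairs (boundary point, outer unit normal) by $(p(s),\bn(s))$, $s\in\Sigma$. The set $\Sigma$ has one interval for each arc, on which $|\dot p|=1$. It also has one \emph{corner interval} for each corner, on which $p$ is constant and $\bn$ turns at speed $\tau$. The corner intervals therefore have total length $O(1/\tau)$. For an analytic closed curve, $\Sigma$ is a circle. With $\omega=e^{i\pi/4}$ and $\xi=(s,r)\in\Sigma\times(0,\infty)$, define
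$$
X(\xi)=p(s)+\omega\tau^{-1}r\,\bn(s),\qquad \cJ(\xi)=|\dot p(s)|+\omega\tau^{-1}r\,|\dot\bn(s)|.
$$
Primed letters refer to a second point $\xi'=(s',r')$. The \emph{edge kernels} are
\begin{equation}\label{eq:Hk}
H_k(\xi,\xi')=\frac{\omega\sqrt{\cJ}\sqrt{\cJ'}}{i\pi(1-M^{-2k})}\,e^{i\tau\Phi_k(X,X')}.
\end{equation}
They act on $L^2(ds\,dr)$, and $H_\infty$ has rank one. We have
\begin{equation}\label{eq:expand}
\tau\Phi_k(X,X')=\tau\Phi_k(p,p')+\omega\big[r\,\bn\cdot(a_kp-b_kp')+r'\,\bn'\cdot(a_kp'-b_kp)\big]+\frac i\tau\,\Phi_k(r\bn,r'\bn').
\end{equation}
Convexity gives $\bn\cdot p'\le\bn\cdot p$, so that
\begin{equation}\label{eq:convex}
\bn\cdot(a_kp-b_kp')\ge(a_k-b_k)\operatorname{dist}(0,\partial\Omega)\ge c.
\end{equation}
Hence there is $c_0>0$ such that
\begin{equation}\label{eq:decay}
|e^{i\tau\Phi_k(X,X')}|\le\exp\big(-2c_0(r+r')-c(r^2+r'^2)/\tau\big).
\end{equation}

For a kernel $T$, set $\|T\|_*=\sup e^{c_0(r+r')}|T(\xi,\xi')|$. When this is finite, we put $\tr T=\int T(\xi,\xi)\,d\xi$ and $\det(1+T)=e^{\tr T}\det_2(1+T)$. This is Fredholm's determinant, and it vanishes exactly when $1+T$ is not invertible.

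For $1\le k\le N$, a kernel depending on $\tau$ is \emph{of type $k$} if it has the form
$$
e^{i\tau\Phi_k(p,p')}g(\xi,\xi')\qquad\text{with}\qquad\|\partial_s^a\partial_{s'}^bg\|_*\le C_{ab}\quad\text{for all }a,b\ge0.
$$
Here derivatives are required only along arcs, not along corner intervals. By \eqref{eq:expand} and \eqref{eq:decay}, $H_k$ is of type $k$.

To handle $k>N$, regard \eqref{eq:Hk} as a holomorphic function of $q$ in the disc $|q|\le2/\tau$. There $\tau(\Phi_k-\Phi_\infty)(X,X')$ and its derivatives in $s,s'$ are $O(1+(r^2+r'^2)/\tau^2)$, and the same is true of $\tau(\Phi_N-\Phi_\infty)$. So this function is uniformly of type $N$. By Cauchy's formula,
\begin{equation}\label{eq:tail}
H_k=\sum_{j\ge0}(\tau M^{-k})^j\cH_j\qquad(k>N),
\end{equation}
where $\cH_0=H_\infty$ and the kernels $2^j\cH_j$ are uniformly of type $N$. Moreover $\cH_j/H_\infty$ is a polynomial in $(X,X')$ of degree at most $j$ in $X$. Thus $\rank\cH_j\le(j+1)^2$.

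For $|\zeta|<1$, let $A(\zeta)=\sum_{k\ge1}\zeta^kH_k$. By \eqref{eq:tail}, it extends meromorphically to $\C$:
\begin{equation}\label{eq:A}
A(\zeta)=\sum_{k=1}^N\zeta^kH_k+\zeta^{N+1}\sum_{j\ge0}\frac{(\tau M^{-N-1})^j}{1-\zeta M^{-j}}\,\cH_j.
\end{equation}

\subsection{The determinant identity}

The operator $K$ has a smooth kernel, so it is of trace class. We set $\lambda_i=M\gamma_i$ and
$$
D(\zeta)=\det(1-\zeta MK)=\prod_i(1-\zeta\lambda_i).
$$
By Weyl's inequality,
\begin{equation}\label{eq:weyl}
\sum_i|\lambda_i|^2\le\|MK\|_2^2\le C\tau^2.
\end{equation}

\begin{proposition}\label{prop:det}
Under (A1), for all $n\ge1$,
\begin{equation}\label{eq:trace}
\tr(MK)^n=\sum_{j\ge0}(j+1)M^{-jn}+\sum_{j=1}^n(-1)^j\,\frac nj\sum_{k_1+\dots+k_j=n}\tr(H_{k_1}\cdots H_{k_j}).
\end{equation}
Consequently, as meromorphic functions on $\C$,
\begin{equation}\label{eq:det}
D(\zeta)=\det(1+A(\zeta))\prod_{j\ge0}(1-\zeta M^{-j})^{j+1}.
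\end{equation}
\end{proposition}

\begin{proof}
Let $V_k(x,y)=\frac{\tau}{i\pi(1-M^{-2k})}e^{i\tau\Phi_k(x,y)}$. Since
$$
t|y-x/M|^2=\tau\Phi_1(x,y)+\tau(|y|^2-|x|^2)/2,
$$
the operator $MK$ is unitarily equivalent to the kernel $V_1$ on $L^2(\Omega)$.

For imaginary $\tau$ with $\Im\tau>0$, $V_k$ is Mehler's kernel on $\R^2$, with eigenvalues $M^{-kj}$ of multiplicity $j+1$. By analytic continuation, for all $\tau$ with $\Im\tau>0$,
$$
\int_{\R^2}V_k(x,y)V_{k'}(y,z)\,dy=V_{k+k'}(x,z),\qquad\int_{\R^2}V_n(x,x)\,dx=\sum_{j\ge0}(j+1)M^{-jn}.
$$
Take $0<\arg\tau<\pi/4$. In the cyclic integral $\int_{\Omega^n}\prod V_1(x_i,x_{i+1})\,dx$, write $\1_\Omega=1-\1_{\Omega^c}$ in each variable, expand, and integrate out the unconstrained variables. We obtain the right side of \eqref{eq:trace}, with $\tr(H_{k_1}\cdots H_{k_j})$ replaced by the cyclic integral
$$
\int_{(\Omega^c)^j}\prod_{i=1}^jV_{k_i}(x_i,x_{i+1})\,dx.
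$$

On $\Omega^c$ we use the coordinates $x=p(s)+\rho\,\bn(s)$, $\rho>0$, in which $dx=(|\dot p|+\rho|\dot\bn|)\,d\rho\,ds$. For fixed $s_1,\dots,s_j$, the integrand is a polynomial in $\rho\in(0,\infty)^j$ times $e^{i\tau(Q_0+Q_1+Q_2)}$, where $Q_d$ is homogeneous of degree $d$ in $\rho$. By \eqref{eq:convex} and the positivity of $\Phi_k$, we have $Q_d\ge c|\rho|^d$. Cauchy's theorem in the radial variable $|\rho|$ lets us replace $\rho$ by $\omega\rho$. After this rotation we can let $\arg\tau\to0$ by dominated convergence. The substitution $\rho=r/\tau$ then gives \eqref{eq:trace}.

Multiplying \eqref{eq:trace} by $-\zeta^n/n$ and summing gives the logarithm of \eqref{eq:det} for small $\zeta$. The identity extends by analytic continuation.
\end{proof}

\section{Mode separation: proof of Theorem \ref{th:sep}}\label{sec:sep}

An edge kernel need not be small, but a product of two is. Let $T,T'$ have types $k,k'$ and amplitudes $g,g'$. Up to a factor of modulus one, $TT'(\xi_1,\xi_2)$ equals
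\begin{equation}\label{eq:junction}
\int e^{i\tau(a_k+a_{k'})(f(s)-y\cdot p(s))}g(\xi_1,\xi)g'(\xi,\xi_2)\,d\xi,\qquad
y=\frac{b_kp(s_1)+b_{k'}p(s_2)}{a_k+a_{k'}}.
\end{equation}
Note that $y\in\overline\Omega$ and $|y|\le CM^{-\min(k,k')}$.

\begin{lemma}\label{le:two}
Under (A1) and (A2), there is $c_*\in(0,1/4]$ such that $\|TT'\|_2\le C\tau^{-c_*}$ for kernels $T,T'$ of any types.
\end{lemma}

\begin{proof}
In \eqref{eq:junction}, the corner intervals contribute $O(1/\tau)$. On a non-circular arc, the analytic function $f-y\cdot p$ is non-constant for every $y$. By compactness, \eqref{eq:vdc} applies with one value of $j$ for all $y\in\overline\Omega$, and the arc contributes $O(\tau^{-1/j})$.

Consider a circular arc, whose centre $z$ is non-zero by (A2). On it, $f-y\cdot p$ equals $(z-y)\cdot p$ plus a constant. By \eqref{eq:vdc} the arc contributes $O((\tau|y-z|)^{-1/2})$, which is $O(\tau^{-1/4})$ unless $|y-z|\le\tau^{-1/2}$. This last inequality forces $\max(b_k,b_{k'})\ge c$. A convex curve has length $O(\delta)$ inside a disc of radius $\delta$, so the inequality holds only on a set of pairs $(s_1,s_2)$ of measure $O(\tau^{-1/2})$. There we use the trivial bound, which contributes $O(\tau^{-1/4})$ to $\|TT'\|_2$.
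\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sep}]
Let $\sigma=c_*/4$ and $|\zeta|\le M^\sigma$. By \eqref{eq:A},
$$
A(\zeta)=A_0(\zeta)+\frac{\zeta^{N+1}}{1-\zeta}H_\infty,\qquad A_0(\zeta)=\sum_{k=1}^N\zeta^kT_k(\zeta),
$$
where $T_k(\zeta)$ is holomorphic in $\zeta$ and uniformly of type $k$. We have $\|A_0\|\le CN\tau^\sigma$, and Lemma \ref{le:two} gives
$$
\|A_0^2\|\le CN^2\tau^{-2\sigma},\qquad\|A_0H_\infty\|\le CN\tau^{-3\sigma},\qquad\|H_\infty^2\|\le C\tau^{-4\sigma}.
$$
So $1+A_0$ is invertible and $\|(1+A_0)^{-1}\|\le CN\tau^\sigma$.

Since $H_\infty$ has rank one, $H_\infty(1+A_0)^{-1}H_\infty=F(\zeta)H_\infty$ for a holomorphic scalar function $F$. From $(1+A_0)^{-1}=1-(1+A_0)^{-1}A_0$ and $\|H_\infty\|\asymp1$, we get $|F|\le CN^2\tau^{-2\sigma}$. The formula for the determinant of a rank one perturbation turns \eqref{eq:det} into
$$
D(\zeta)=\big(1-\zeta+\zeta^{N+1}F(\zeta)\big)\det(1+A_0(\zeta))\prod_{j\ge1}(1-\zeta M^{-j})^{j+1}.
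$$
Only the first factor can vanish, and $|\zeta^{N+1}F|\le CN^2\tau^{-\sigma}$. By Rouch\'e's theorem, $D$ has exactly one zero in $|\zeta|\le M^\sigma$, and this zero is $1+O(N^2\tau^{-\sigma})$.
\end{proof}

\section{The size of the gap: proof of Theorem \ref{th:gap}}\label{sec:gap}

\subsection{Proof of Lemma \ref{le:exc}}

We have $\partial_s\psi_q=\dot f(s)-q\,\dot p(s)\cdot p(s')$ and $\partial_s\partial_{s'}\psi_q=-q\,\dot p(s)\cdot\dot p(s')$.

Consider the subanalytic set of triples $(s,s',q)$, $0<q<1$, at which the three derivatives in (a) vanish. There $\dot p(s)=\pm\bn(s')$, so $\dot p(s)\cdot p(s')\ne0$. Differentiating $\partial_s\psi_q=0$ along a path in this set gives $\dot p(s)\cdot p(s')\,dq=0$. Hence $q$ is constant on each of the finitely many components.

Suppose now that (b) holds for infinitely many $q$, hence on an interval. Then the set $Z=\{(s,s',q):\nabla\psi_q(s,s')=0\}$ has dimension at least $2$. Away from the finitely many pairs with $\dot f(s)=\dot f(s')=0$, the equation $\nabla\psi_q=0$ determines $q$ from $(s,s')$. So the projection of $Z$ on $\Sigma^2$ has non-empty interior. On this projection,
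$$
\dot f(s)\;\dot p(s')\cdot p(s)=\dot f(s')\;\dot p(s)\cdot p(s'),
$$
and by analyticity this identity holds on all of $\Sigma^2$. Taking for $s$ a critical point of $f$, we get $\dot f(s')\,\dot p(s)\cdot p(s')=0$ for all $s'$. Neither analytic factor vanishes identically, a contradiction.\qed

\subsection{Products of edge kernels}

For the rest of this section, the assumptions of Theorem \ref{th:gap} are in force. The following estimate is the heart of the proof.

\begin{proposition}\label{prop:chain}
There are $c_1\in(0,1/m]$ and $j_0$ with the following property. Fix $j\ge1$ and $\eta>0$. Let $T_1,\dots,T_j$ have types $k_1,\dots,k_j$, and set $\Pi=\prod_iM^{-k_i/m-c_1(N-k_i)}$. Then
$$
\|T_1\cdots T_j\|_2\le C\tau^2\,\Pi,\qquad\text{and}\qquad|\tr(T_1\cdots T_j)|\le C\tau^\eta\,\Pi\quad\text{if }j\ge j_0.
$$
\end{proposition}

The variable between two consecutive kernels can be used in two ways. We can integrate it out, or we can confine it to a small set. The next two lemmas quantify these options. We write $|E|$ for the length of $E\subset\Sigma$.

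\begin{lemma}\label{le:int}
There is an integer $k_*$ such that, if $T,T'$ have types $k,k'$ and $E,E'\subset\Sigma$, then
$$
\|\1_ETT'\1_{E'}\|_2\le C\tau^{-v}|E|^{\delta/2}|E'|^{\delta'/2}.
$$
Here $\delta=\1_{k\ge k_*}$ and $\delta'=\1_{k'\ge k_*}$, while $v=1/m$ if $\max(k,k')\ge k_*$ and $v=c_*$ otherwise.
\end{lemma}

\begin{proof}
By the definition of $m$, we have $|\dot f|+\dots+|f^{(m)}|\ge c$, and the same holds for $f-y\cdot p$ when $y$ is small. By \eqref{eq:junction} and \eqref{eq:vdc}, there is $k_0$ such that $\|TT'\|_*\le C\tau^{-1/m}$ whenever $k,k'\ge k_0$. For a polygon, the second derivative of $f-y\cdot p$ equals $1$ on each side. We can then take $k_0=k_*=1$, and the proof is complete.

For an analytic curve, let $k<k_0$ and $q=M^{-k}$, so that $b_k=q(1+a_k)$. The phase in \eqref{eq:junction}, divided by $\tau$, is
$$
(1+a_k)\big(\psi_q(s,s_1)-f(s_1)\big)+O(M^{-k'}),
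$$
where the error bound holds for all derivatives. Since $q$ does not satisfy (a), we can cover $\Sigma^2$ by finitely many rectangles, on each of which one of the derivatives $\partial_s$, $\partial_s^2$, $\partial_s\partial_{s_1}$ of this phase stays away from zero. This is uniform in $k'\ge k_*$, if $k_*\ge k_0$ is large enough. Use a partition of unity and fix $r,r_1,\xi_2$. In the first two cases we apply \eqref{eq:vdc}. In the third we apply H\"ormander's estimate to the constant function. Integrating in $r$ and $r_1$, we get
$$
\|TT'(\cdot,\xi_2)\|_{L^2}\le C\tau^{-1/2}e^{-c_0r_2}\qquad(k<k_0,\ k'\ge k_*).
$$
Together with the symmetric bound, this settles all cases with $\max(k,k')\ge k_*$. The remaining case is Lemma \ref{le:two}.
\end{proof}

By a \emph{cutoff} we mean the multiplication by a function $\chi(s)$ with values in $[0,1]$. Set
$$
h(\mu)=\min\Big(\frac{\mu}{m-1},\frac1m\Big).
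$$

\begin{lemma}\label{le:loc}
(i) Let $T,T'$ have types $k,k'$, let $\mu=\min(k,k')/N$, and fix $\eta>0$. There is a cutoff $\chi$, with support of length $O(\tau^{\eta-h(\mu)})$, such that $\|T(1-\chi)T'\|_*$ is negligible.

(ii) There is $c_2>0$ with the following property. Let $T$ have any type, and let $T_-$ and $T_+$ have types at least $N/2$. There is a cutoff $\chi$, with support of length $O(\tau^{-c_2})$, such that $\|T_-T(1-\chi)T_+\|_*$ is negligible.
\end{lemma}

\begin{proof}
In both parts we take $\chi=1$ on the corner intervals.

(i) Let $d(s)$ be the distance to the finite set formed by the critical points of $f$ and, for a polygon, the endpoints of the sides. Put $\delta=\tau^{\eta-h(\mu)}$. Choose $\chi$ equal to $1$ for $d\le\delta$ and to $0$ for $d\ge2\delta$, with $\chi^{(a)}=O(\delta^{-a})$. Where $d\ge\delta$, we have $|\dot f|\ge cd^{m-1}\ge c\tau^{\eta-\mu}$, while $|y|\le C\tau^{-\mu}$. So the phase $\phi=f-y\cdot p$ in \eqref{eq:junction} satisfies
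$$
|\dot\phi|\ge cd^{m-1},\qquad|\phi^{(a)}|\le C_a|\dot\phi|\,d^{1-a}\quad(a\ge1).
$$
Each integration by parts in $s$ gains a factor $C(\tau d^m)^{-1}\le C\tau^{-\eta}$.

(ii) Let $k$ be the type of $T$, let $q=M^{-k}$, and let $(s,s')$ be the two variables of $T$. Up to terms independent of $(s,s')$, the phase of the product is $\tau[(1+a_k)\psi_q(s,s')+O(\tau^{-1/2})]$, where the error bound holds for all derivatives.

Suppose first that $\partial\Omega$ is analytic. Take $q_0\in(0,1)$ below all singular values, and let $Q=[0,q_0]\cup\{M^{-k}:k\ge1\}$. This is the union of a compact interval and a finite set. For $q\in Q$, define
$$
E_q(\veps)=\{s':|\nabla\psi_q(s,s')|\le\veps\text{ for some }s\}.
$$
This is a subanalytic family, so $E_q(\veps)$ is a union of boundedly many intervals. Since no $q\in Q$ satisfies (b), each $E_q(0)$ is finite. By compactness, the largest length of these intervals tends to $0$ with $\veps$, uniformly in $q\in Q$. Its supremum over $Q$ is a subanalytic function of $\veps$, hence $O(\veps^c)$. Take $\veps=\tau^{-1/4}$. Let $\chi$ equal $1$ on $E_q(\veps)$ and vanish outside its $\veps$-neighbourhood, with $\chi^{(a)}=O(\veps^{-a})$. Each integration by parts in $(s,s')$ now gains a factor $C\tau^{-1}\veps^{-2}=C\tau^{-1/2}$.

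For a polygon, $\psi_q$ is a quadratic polynomial on each pair of sides, with Hessian at least $1-q$. With the same $\veps$, let $\chi$ be a cutoff to the $C\veps$-neighbourhoods of the following points: the endpoints of the sides; the coordinate $s'$ of the critical point of each of these polynomials; and, for each vertex $p(s)$, the critical points of $s'\mapsto\psi_q(s,s')$. Split the integral in $s$ with a partition of unity at scale $\veps$. Where $p(s)$ is within $2\veps$ of a vertex, integrate by parts in $s'$ only. Elsewhere integrate by parts in both variables. There is no boundary term, and each step gains $C\tau^{-1/2}$ as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Put $\alpha_i=k_i/N$. We call \emph{junction $i$} the variable between $T_i$ and $T_{i+1}$. For the trace, indices are taken modulo $j$. Let $\mu_i$ and $\bar\mu_i$ be the minimum and the maximum of $\alpha_i,\alpha_{i+1}$.

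\medskip\noindent{\bf Step 1: two gains at each junction.}
Let $v_i$ be the exponent of Lemma \ref{le:int} for $T_iT_{i+1}$. Set $\theta_0=\min(c_2/2,1/4)$. Junction $i$ is \emph{special} if $\alpha_i<\theta_0$ and $\alpha_{i-1},\alpha_{i+1}\ge1/2$. At a special junction, let $\chi_i$ be the cutoff of Lemma \ref{le:loc}(ii) for $T_{i-1},T_i,T_{i+1}$, and put $u_i=c_2/2$. At any other junction, let $\chi_i$ be the cutoff of Lemma \ref{le:loc}(i), with $\eta/j$ in place of $\eta$, and put $u_i=h(\mu_i)$. Let $E_i$ be the support of $\chi_i$.

Let $I$ be a set of junctions which contains at least one of any two consecutive junctions, and such that $i-1\notin I$ whenever $i\in I$ is special. By Lemma \ref{le:loc}, inserting $\chi_i$ at every $i\in I$ changes the product, or its trace, by a negligible amount. The cutoffs split the product into blocks of one or two kernels. For a block of two we use Lemma \ref{le:int}. For a block of one we use $\|\1_ET\1_{E'}\|_2\le C|E|^{1/2}|E'|^{1/2}$.

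A special junction $i\in I$ yields a factor $|E_i|^{1/2}\le C\tau^{-u_i}$, from the block containing $T_{i+1}$. Any other $i\in I$ yields $|E_i|$ if $k_i,k_{i+1}\ge k_*$. If not, then $\mu_i=O(1/N)$ and $\tau^{-u_i}\asymp1$. Thus the norm, and the trace if there are at least two blocks, are bounded by
\begin{equation}\label{eq:scheme}
C\tau^\eta\prod_{i\in I}\tau^{-u_i}\prod_{i\notin I}\tau^{-v_i}.
\end{equation}

\medskip\noindent{\bf Step 2: the excess.}
Let $e_i=u_i+v_i-(\alpha_i+\alpha_{i+1})/m$. If junction $i$ is special, then $e_i\ge c_2/4$. If $k_i,k_{i+1}<k_*$, then $e_i\ge c_*/2$. In all other cases,
$$
e_i=\frac{1-\bar\mu_i}m+\min\Big(\frac{\mu_i}{m(m-1)},\frac{1-\mu_i}m\Big).
$$
In particular $e_i\ge0$. We claim that each kernel $T_i$ with two neighbours has an adjacent junction whose excess is at least $c(1-\alpha_i)$. If $\alpha_i\ge\theta_0$, either junction will do. If $\alpha_i<\theta_0$ and a neighbour has type less than $N/2$, take the junction between them. Otherwise junction $i$ is special. So there is $c_3\in(0,1/4]$, independent of $j$, such that
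\begin{equation}\label{eq:excess}
\frac12\sum_ie_i\ge c_3\sum_i(1-\alpha_i),
\end{equation}
where the sum on the right is over the kernels with two neighbours.

\medskip\noindent{\bf Step 3: averaging.}
Let $\Pi'=\prod_i\tau^{-\alpha_i/m-c_3(1-\alpha_i)}$. Take for $I$ the even junctions, then the odd junctions, and form the geometric mean of the two bounds \eqref{eq:scheme}. It equals $C\tau^\eta\prod_i\tau^{-(u_i+v_i)/2}$. For a trace with $j\ge4$ even, this is at most $C\tau^\eta\Pi'$ by \eqref{eq:excess}. For the norm, the two end kernels cost at most $\tau^{1/m+2c_3}$, and choosing $\eta\le1$ gives $C\tau^2\Pi'$.

Consider a trace with $j\ge5$ odd. Suppose that some junction $i_0$ has $\mu_{i_0}\ge1-1/m$. Then $u_{i_0}=v_{i_0}=1/m$, and neither $i_0$ nor $i_0+1$ is special. We put $i_0$ in both sets $I$ and alternate along the other junctions. The geometric mean is again at most $C\tau^\eta\Pi'$. If there is no such junction, then $\sum_i(1-\alpha_i)\ge j/(2m)$, and
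$$
|\tr(T_1\cdots T_j)|\le\|T_1\cdots T_{j-1}\|_2\|T_j\|_2\le C\tau^3\Pi'.
$$
For $j\ge12m/c_3$, the factor $\tau^3$ is absorbed on replacing $c_3$ by $c_3/2$. The proposition follows with $c_1=\min(c_3/2,1/m)$.
\end{proof}

\subsection{The upper bound}

Let $|\zeta|=M^\sigma$, with $\sigma$ in a compact subset of $(0,1/m)$. By \eqref{eq:A}, $A(\zeta)=\sum_{k=1}^N\zeta^kT_k$ with $T_k$ uniformly of type $k$. Proposition \ref{prop:chain} gives, for each fixed $j$,
\begin{equation}\label{eq:power}
\|A(\zeta)^j\|_2\le CN^j\tau^{2-j\min(c_1,\,1/m-\sigma)}.
\end{equation}
For a suitable $j$, this is at most $1/\tau$. So $1+A(\zeta)$ is invertible, and $D(\zeta)\ne0$ by \eqref{eq:det}. Together with Theorem \ref{th:sep}, this proves
\begin{equation}\label{eq:upper}
\limsup_{\tau\to\infty}|\lambda_2|\le M^{-1/m}.
\end{equation}

\subsection{The lower bound}

We compute the power sums $\sum_{i\ge2}\lambda_i^n$ for $n$ close to a large multiple of $N$.

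\medskip\noindent{\bf Step 1: Laurent coefficients.}
By \eqref{eq:power}, the series $\sum_{j\ge1}(-1)^{j+1}\tr A(\zeta)^j/j$ converges near the circle $|\zeta|=M^{1/(2m)}$ to a holomorphic logarithm of $\det(1+A(\zeta))$. Let $L_n$ be its Laurent coefficients there. By Theorem \ref{th:sep} and \eqref{eq:upper}, $1/\lambda_1$ is the only zero of $D$ inside this circle. On the circle, a logarithm of $(1-\zeta\lambda_1)/(1-\zeta)$ contains no positive power of $\zeta$. Hence \eqref{eq:det} gives
\begin{equation}\label{eq:Ln}
nL_n=-\sum_{i\ge2}\lambda_i^n+O(M^{-n})\qquad(n\ge1).
\end{equation}
For $1<|\zeta|<M$, we have $\zeta^{N+1}/(1-\zeta)=-\sum_{k\le N}\zeta^k$. Therefore
$$
A(\zeta)=\sum_{k\in\Z}\zeta^k\widehat H_k,\qquad\widehat H_k=H_k-H_\infty,
$$
with the convention $H_k=0$ for $k\le0$. Recall that $H_\infty$ is of type $N$. By \eqref{eq:tail}, so is $M^{k-N}\widehat H_k$ for $k>N$. Since $c_1\le1/m\le1-1/m$, Proposition \ref{prop:chain} gives, for $j\ge j_0$ and all $k_i\in\Z$,
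\begin{equation}\label{eq:hat}
|\tr(\widehat H_{k_1}\cdots\widehat H_{k_j})|\le C\tau^\eta\prod_iM^{-k_i/m-c_1|k_i-N|}.
\end{equation}
For $j<j_0$, the trivial estimate $\|\widehat H_k\|_*\le C\min(1,M^{N-k})$ gives \eqref{eq:hat} with $\tau^{j_0}$ in place of $\tau^\eta$.

Fix an integer $P>j_0+2j_0/c_1$, an integer $l$, and a small $\theta>0$. Let $n=PN+l$. By \eqref{eq:power}, there is $j_1$ depending on $P$ such that the terms $j>j_1$ of the series sum to $O(\tau^{-P})$ on the circle. They contribute $o(1)$ to $M^{n/m}L_n$. If $k_1+\dots+k_j=n$, then $\sum_i|k_i-N|\ge|P-j|N-|l|$. So by \eqref{eq:hat} with $\eta$ small, the terms $j\le j_1$, $j\ne P$, also contribute $o(1)$. The same is true of the terms with $j=P$ and $\max_i|k_i-N|>\theta N$. We are left with
\begin{equation}\label{eq:main}
M^{n/m}L_n=\frac{(-1)^{P+1}}P\,M^{n/m}\sum_{\substack{l_1+\dots+l_P=l\\|l_i|\le\theta N}}\tr(\widehat H_{N+l_1}\cdots\widehat H_{N+l_P})+o(1).
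\end{equation}

\medskip\noindent{\bf Step 2: stationary phase.}
Let $s_a$, $1\le a\le d$, be the critical points of $f$ of order exactly $m$, and let $p_a=p(s_a)$. For a polygon these are the feet of the perpendiculars from $0$ which lie in the closed sides. The nearest boundary point is one of them. One-dimensional stationary phase gives
\begin{equation}\label{eq:sp}
\int_\Sigma e^{2i\tau f}g\,ds=\tau^{-1/m}\Big(\sum_{a=1}^d\kappa_ae^{i\tau|p_a|^2}g(s_a)+O(\tau^{-c}\|g\|_{C^2})\Big),
\end{equation}
where $g$ need only be bounded on corner intervals. Here $\kappa_a=\int\exp(2if^{(m)}(s_a)u^m/m!)\,du$, taken over $\R$, or over a half-line if $s_a$ is an endpoint. Each half-line contributes a positive multiple of $e^{\pm i\pi/(2m)}$. Hence
\begin{equation}\label{eq:kappa}
\Re\kappa_a>0.
\end{equation}

For $|k-N|\le\theta N$, write $\widehat H_k=e^{i\tau(f(s)+f(s'))}\widehat g_k$. The derivatives of order $j$ of $\widehat g_k$ in $(s,s')$ are $O(\tau^{j\theta})$ in the norm $\|\cdot\|_*$. At a critical point of $f$ we have $\bn\cdot p=|p|$. So at $s=s_a$, $s'=s_b$, \eqref{eq:expand} gives
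$$
\widehat g_k=\frac{\omega}{i\pi}\,e^{i\omega(r|p_a|+r'|p_b|)}\big(e^{-2i\tau M^{-k}p_a\cdot p_b}-1\big)+O\big(\tau^{2\theta-1}e^{-c_0(r+r')}\big).
$$
Note also that $\frac{\omega}{i\pi}\int_0^\infty e^{2i\omega r|p_a|}dr=(2\pi|p_a|)^{-1}$. Put $\beta=\tau M^{-N}\in[1,M)$, and define the $d\times d$ matrices
$$
(B_l)_{ab}=\big(e^{-2i\beta M^{-l}p_a\cdot p_b}-1\big)z_b,\qquad z_b=\frac{\kappa_be^{i\tau|p_b|^2}}{2\pi|p_b|}.
$$
Applying \eqref{eq:sp} in each of the $P$ variables, we find that, if $\theta$ is small in terms of $P$,
$$
\tr(\widehat H_{N+l_1}\cdots\widehat H_{N+l_P})=\tau^{-P/m}\big(\tr(B_{l_1}\cdots B_{l_P})+O(\tau^{-c})\big).
$$
Since $\|B_l\|\le C\min(1,M^{-l})$, the series $W(\zeta)=\sum_{l\in\Z}\zeta^lB_l$ converges for $1<|\zeta|<M$. Let $w_l$ be the coefficient of $\zeta^l$ in $\tr W(\zeta)^P$. The sum in \eqref{eq:main} has $O(N^P)$ terms, so
\begin{equation}\label{eq:asym}
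M^{n/m}L_n=\frac{(-1)^{P+1}}P\,\beta^{-P/m}M^{l/m}w_l+o(1)\qquad(n=PN+l).
\end{equation}

\medskip\noindent{\bf Step 3: absence of cancellation.}
Suppose that Theorem \ref{th:gap} fails. By \eqref{eq:upper}, there are $i_0\ge1$, $\veps>0$ and a sequence $\tau\to\infty$ along which $|\lambda_{i_0+1}|\le M^{-1/m-\veps}$. Pass to a subsequence along which $\beta$, the $z_a$, and the numbers $x_i=M^{1/m}\lambda_i$, $2\le i\le i_0$, all converge. Take $P$ as above with $P\veps>2$. By \eqref{eq:weyl} and \eqref{eq:Ln},
$$
\frac n{PN}\,M^{n/m}L_n=-\frac1{PN}\sum_{i=2}^{i_0}x_i^{PN+l}+o(1).
$$
As a function of $l$, the sum on the right is annihilated by $\prod_{i=2}^{i_0}(S-x_i)$, where $S$ is the shift.

We now let $\tau\to\infty$ and use the same letters for the limits. By \eqref{eq:asym}, the sequence $(M^{l/m}w_l)_{l\in\Z}$ is annihilated by a monic polynomial in $S$. It is summable, because $1<M^{1/m}<M$. Its Fourier series is thus continuous and vanishes outside a finite set, so the sequence is zero. Hence $\tr W(\zeta)^P=0$ for all large $P$. This means that $W(\zeta)$ is nilpotent, and so $\tr W(\zeta)=0$ on the annulus. In other words, $\tr B_l=0$ for all $l$.

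The entire function
$$
u\mapsto\sum_az_a\big(e^{-2iu|p_a|^2}-1\big)
$$
therefore vanishes at the points $\beta M^{-l}$. These accumulate at $0$, so the function vanishes identically. By linear independence of exponentials, the sum of the $z_a$ over the indices with $|p_a|=|p_1|$ is zero. For these indices, $z_a/\kappa_a$ is a common non-zero number. This contradicts \eqref{eq:kappa} and completes the proof of Theorem \ref{th:gap}.\qed

\section{The number of eigenvalues: proof of Theorem \ref{th:count}}\label{sec:count}

\subsection{The upper bound}\label{sub:upper}

Assume only (A1). Fix $\kappa\in(0,1)$ and a non-integer $\sigma>\nu$. Set $A_1(\zeta)=\sum_{1\le k\le\kappa N}\zeta^kH_k$.

\begin{lemma}\label{le:rank}
Let $0<\veps\le\kappa/2$. For $|\zeta|=M^\sigma$, we can write $A=A_1+R+F$, where $\|R\|_*\le1$, $\|F\|_*\le\tau^C$, and $F$ is a sum of at most $\tau^{1-\kappa+2\veps}$ kernels of rank one.
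\end{lemma}

\begin{proof}
In the second sum of \eqref{eq:A}, the terms $j\le\log^2\tau$ have total rank $O(\log^6\tau)$, and the rest is negligible.

Let $\kappa N<k\le N$ and $w=\tau b_k$, so that $c\le w\le C\tau^{1-\kappa}$. By \eqref{eq:decay}, restricting $H_k$ to $r,r'\le\tau^\veps$ makes a negligible error. Divide $\Sigma$ into $O(\tau^\veps w)$ intervals of length at most $\tau^{-\veps}/w$. If $s$ lies in the interval containing $s_0$, then $|X-p(s_0)|\le C\tau^{-\veps}/w$. The only factor of $H_k$ which couples $\xi$ and $\xi'$ is
$$
e^{-iwX\cdot X'}=e^{-iwp(s_0)\cdot X'}\,e^{-iw(X-p(s_0))\cdot X'}.
$$
Replace the last exponential by its Taylor polynomial of degree $d$. On each interval this gives a kernel of rank at most $(d+1)^2$, with relative error $O(\tau^{-\veps d})$. We choose $d$ with $\veps d>\sigma$ and sum over $k$. The bound on $\|F\|_*$ follows from $F=A-A_1-R$.
\end{proof}

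The function $\Delta(\zeta)=D(\zeta)e^{-\tr A_1(\zeta)}$ is entire, and $\Delta(0)=1$. For $|\zeta|=M^\sigma$, we have $\|A_1\|_2\le C\tau^{\sigma\kappa}$. By \eqref{eq:det}, and \eqref{eq:had} with $T=A_1+R$,
$$
\log|\Delta(\zeta)|\le C\tau^{2\sigma\kappa}+C\rank F\cdot\log\tau.
$$
Jensen's formula gives $\cN(\nu)\le C\tau^{2\sigma\kappa}+C\tau^{1-\kappa+3\veps}$. We take $\kappa=1/(1+2\nu)$, so that $2\nu\kappa=1-\kappa$. Letting $\sigma\downarrow\nu$ and $\veps\downarrow0$ proves the first statement of Theorem \ref{th:count}.

\subsection{The disc}

By scaling we may assume that $\Omega$ is the unit disc. For $\ell\in\Z$, let $K_\ell$ be the restriction of $K$ to the functions $u(|x|)e^{i\ell\arg x}$. The proof of Proposition \ref{prop:det} applies in the radial variable, since all the kernels commute with rotations. In this sector, Mehler's kernel $V_1$ has the simple eigenvalues $M^{-|\ell|-2j}$, $j\ge0$. So \eqref{eq:trace} and \eqref{eq:det} hold for $K_\ell$, with these eigenvalues and with $H_k$ replaced by
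\begin{equation}\label{eq:Hl}
H_k^\ell(r,r')=\frac{\omega\sqrt{\rho\rho'}}{i\pi(1-M^{-2k})}\,e^{i\tau a_k(\rho^2+\rho'^2)/2}\int_0^{2\pi}e^{i\ell s-i\tau b_k\rho\rho'\cos s}\,ds,\qquad\rho=1+\frac{\omega r}\tau.
\end{equation}

\begin{lemma}\label{le:sector}
For every $\nu>0$, the operator $MK_\ell$ has at most $\tau^{o(1)}$ eigenvalues of modulus at least $M^{-\nu}$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
We repeat Subsection \ref{sub:upper} with $H^\ell_k$. For $\kappa N<k\le N$ and $r,r'\le\tau^{\kappa/2}$, we have $\tau b_k(\rho-1)\rho'=O(\tau^{-\kappa/2})$. Replacing $e^{-i\tau b_k(\rho-1)\rho'\cos s}$ by a Taylor polynomial in \eqref{eq:Hl} gives a kernel of bounded rank. So Lemma \ref{le:rank} holds with $\rank F=O(\log^6\tau)$, uniformly in $\ell$. The number of eigenvalues is then $O(\tau^{2\sigma\kappa})$, and $\kappa>0$ is arbitrary.
\end{proof}

Fix $\kappa$ with $1/(1+2\nu)<\kappa<1$. Let $n=\lfloor\kappa N\rfloor$ and $w=\tau b_n\asymp\tau^{1-\kappa}$, and consider $w/4\le\ell\le w/2$. For $k\le n$ we have $\ell\le\tau b_k/2$. So \eqref{eq:vdc} applies with $j=2$ to the phase $\ell s/(\tau b_k)-\cos s$, and
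$$
\|H_k^\ell\|_*\le C\tau^{-1/2}M^{k/2}.
$$
The terms $j\ge2$ in the last sum of \eqref{eq:trace} are therefore $O(n^2\tau^{-1}M^{n/2})=o(w^{-1/2})$. Mehler's eigenvalues contribute $O(M^{-n\ell})$, which is negligible.

In $\tr H_n^\ell$, we replace $\rho^2$ by $1$ inside the integral over $s$. This changes the amplitude by $O(M^{-n}e^{-cr})$ in $C^1$, and so the trace by $O(M^{-n}w^{-1/2})$. The integral over $s$ becomes $2\pi(-i)^\ell J_\ell(w)$, where $J_\ell$ is the Bessel function. Since $|\int_0^\infty\rho\,e^{i\tau a_n\rho^2}dr|=1/(2a_n)$, we obtain
$$
|\tr(MK_\ell)^n|=n\Big(\frac{|J_\ell(w)|}{1+M^{-2n}}+o(w^{-1/2})\Big).
$$
Uniformly in our range of $\ell$, stationary phase gives Debye's formula
$$
J_\ell(w)=\sqrt{2/\pi}\,(w^2-\ell^2)^{-1/4}\big(\cos\vartheta_\ell+o(1)\big),\qquad
\vartheta_\ell=\sqrt{w^2-\ell^2}-\ell\arccos\frac\ell w-\frac\pi4.
$$
The difference $\vartheta_\ell-\vartheta_{\ell+1}$ lies in $[\pi/3,\pi/2]$ when $\ell$ and $\ell+1$ are in the range. So for at least one of any two consecutive values of $\ell$,
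\begin{equation}\label{eq:large}
|\tr(MK_\ell)^n|\ge c\,\tau^{-(1-\kappa)/2}.
\end{equation}

Suppose that all the eigenvalues of $MK_\ell$ have modulus less than $M^{-\nu}$. By Lemma \ref{le:sector} and \eqref{eq:weyl}, for a large fixed $\nu'$,
$$
|\tr(MK_\ell)^n|\le\tau^{o(1)}M^{-\nu n}+C\tau^2M^{-\nu'(n-2)}\le\tau^{-\nu\kappa+o(1)}.
$$
As $\nu\kappa>(1-\kappa)/2$, this is incompatible with \eqref{eq:large}. Each $\ell$ satisfying \eqref{eq:large} thus contributes to $\cN(\nu)$, and $\cN(\nu)\ge c\tau^{1-\kappa}$. Letting $\kappa\downarrow1/(1+2\nu)$ completes the proof of Theorem \ref{th:count}.\qed

\subsection{Proof of Corollary \ref{cor}}

If $\Omega$ is not a centred disc, then (A2) holds by analyticity, and Theorem \ref{th:sep} applies. For the centred disc, Theorem \ref{th:count} gives $\liminf|\lambda_2|\ge1$. On the other hand, van der Corput's lemma for the second or third derivative, which does not involve the linear term $\ell s$, gives
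$$
\|H_k^\ell\|_*\le C\min\big(1,(\tau M^{-k})^{-1/3}\big)
$$
for all $k$ and $\ell$. Hence $\sum_k|\zeta|^k\|H_k^\ell\|_*\to0$, uniformly in $\ell$ and on compact subsets of $|\zeta|<1$. By \eqref{eq:det} in each sector, $\limsup|\lambda_1|\le1$. So $|\lambda_1|$ and $|\lambda_2|$ both tend to $1$.\qed

\end{document}
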